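\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short construction of robust relative homoclinic trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rht}{\textsc{rht}}

\begin{document}
\maketitle

\begin{abstract}
Ashwin and Montaldi gave conditions on an action of a compact Lie group for an
open set of equivariant vector fields to have a relative homoclinic trajectory
(RHT) with prescribed symmetries. We give a short proof of their existence
theorem, in a corrected form. One orthogonal projection produces a saddle--sink
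connection, so no eigenvalue count or transversality argument is needed. Two
examples show that the original statement is false: neither the prescribed base
point nor the prescribed twist can always be attained. We keep the original
hypotheses and adjust the conclusion at these two points. We also determine
when the base point can have the prescribed isotropy.
\end{abstract}

%%%%%%%%%%%%%
\section{Introduction}

A homoclinic trajectory of a general vector field disappears under a typical
perturbation. Symmetry can prevent this. The fixed point set of a subgroup is
invariant under every equivariant flow, and a connection from a saddle to a
sink inside such a set survives all small equivariant perturbations. The cycle
of Guckenheimer and Holmes \cite{GH} is the best known instance.

To fix terms, let a compact Lie group $G$ act smoothly on a manifold $M$. A
\emph{relative equilibrium} of an equivariant vector field is a flow-invariant
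group orbit. A \emph{relative homoclinic trajectory} (\rht) is a trajectory
$\gamma$ outside such an orbit that tends to it as $t\to\pm\infty$. We say that
$\gamma$ has \emph{triple} $(K,g,H)$ if its points have isotropy $K$, its
$\alpha$-limit set contains a point $x$ with isotropy $H$, and its
$\omega$-limit set contains $g\cdot x$. We call $x$ the \emph{base point} and
$g$ the \emph{twist}. Throughout,
$$
K'=g^{-1}Kg,\qquad N=N_G(K),
$$
and $N^0$ is the identity component of $N$. Vector fields carry the $C^1$
topology. A perturbation tangent to the group orbits can slide the end of a
connection along its $N^0$-orbit, so we identify the twists $g$ and $ng$ for
$n\in N^0$. For finite $G$ this convention changes nothing.

Ashwin and Montaldi \cite{AM} call $(K,g,H)$ a \emph{homoclinic triple} if
$gH\cap N=\emptyset$ and $H$ contains $K$ and $K'$. It is \emph{minimal} if
$K$ and $K'$ generate $H$. Their main existence theorem
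\cite[Theorem 4.1]{AM} concerns a homoclinic triple satisfying
\begin{description}
\item[HTL] $K$ and $K'$ are normal in $H$;
\item[HTG] some point $x$ with isotropy $H$ is joined to $g\cdot x$ by a path
whose interior points have isotropy $K$.
\end{description}
It asserts that every field in some non-empty open set of equivariant vector
fields has an \rht\ with isotropy $K$, base point in $\Fix(H)$ and twist $g$.

This assertion cannot be proved word for word, because it is false. The
examples in \S\ref{sec:ex1} and \S\ref{sec:ex2} show that two adjustments are
needed.
\begin{itemize}
\item If the triple is not minimal, the base point may have to move to a nearby
point of smaller isotropy. The twist is then some element of $gH$.
\item If $\Fix(K)/N$ is two-dimensional along the path, the twist may have to
be multiplied by some $\nu\in N$. The twists $g$ and $\nu g$ are already
treated as equivalent in the classification of triples in \cite[\S3]{AM}.
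\end{itemize}
With these adjustments we prove the theorem for every compact Lie group, using
only half of [HTL]. For minimal triples outside dimension two the conclusion is
the original one.

The argument in \cite{AM} splits $T_xM$ into five summands, counts eigenvalues
on quotient spaces and ends with a transversality argument. It is written out
for finite $G$. Ours uses only the orthogonal projection $P$ onto the
$K'$-fixed vectors in a slice. For a vector $s$ with isotropy $K$, we put the
base point at $Ps$, leave it in the direction $s-Ps$, and take the
linearization to be $I-2P$. The far end of the connection is then a sink in
$\Fix(K)$, modulo the group.

From \cite{AM} we take the observation that normality makes the fixed subspace
$H$-invariant, and the plan of choosing a linearization and then a connection.
The saddle--sink mechanism is classical \cite{MCG,KM}. For finite linear groups
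and connections in planes, existence has since been studied by Sottocornola
\cite{Sot} and by Podvigina and Chossat \cite{PC}. Chossat, Lohse and Podvigina
\cite[\S3]{CLP} prescribe a field in such planes, extend it and sum over the
group, and our Lemma~\ref{lem:arc} is in the same spirit. We know of no other
proof of the general theorem, and of no earlier record of the counterexamples.

Section~\ref{sec:geom} recalls the standard facts we use, and
Section~\ref{sec:const} contains the proof and two applications.
Section~\ref{sec:sharp}, on which that proof does not depend, gives a necessary
and sufficient condition for keeping the isotropy $H$. This covers the
non-minimal triples for which the first adjustment is unnecessary.
Section~\ref{sec:disc} notes what remains open. We begin with the two examples.

\subsection{An obstruction to the base point}\label{sec:ex1}

Let $G=\Z_2\wr\Z_3$ act on $M=\R^3\times S^1$, where $\kappa_j$ changes the
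sign of $x_j$ and
$$
\rho(x_1,x_2,x_3,z)=(x_3,x_1,x_2,e^{2\pi i/3}z).
$$
Take $K=\langle\kappa_1\rangle$, $g=\rho$ and
$H=\langle\kappa_1,\kappa_2,\kappa_3\rangle$. Then $K'=\langle\kappa_3\rangle$
and $N=H$ is abelian, so this is a homoclinic triple satisfying [HTL]. The path
$(0,\sin\pi t,\sin\pi t,e^{2\pi it/3})$, $0\le t\le1$, verifies [HTG].

Every equivariant field has $\dot x_2=x_2f$ for a smooth function $f$. Suppose
that a trajectory $\gamma$ with isotropy $K$ runs from $p\in\Fix(H)$ to
$\rho\cdot p$. Both $x_2$ and $x_3$ are non-zero along $\gamma$, so the second
coordinate is non-zero along both $\gamma$ and $\rho^{-1}\gamma$. The former
tends to $p$ in backward time, giving $f(p)\ge0$. The latter tends to $p$ in
forward time, giving $f(p)\le0$. Hence $f(p)=0$.

This cannot happen throughout an open set of fields. By Sard's theorem, adding
a suitable small constant rotation of $S^1$ leaves only finitely many
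equilibria on the circle $\Fix(H)$. Adding a suitable small multiple of
$(x_1,x_2,x_3,0)$ then makes $f$ non-zero at all of them. Both terms are
equivariant and can be cut off away from $\Fix(H)$.

What the dimension count in \cite{AM} misses is that the invariant manifolds
must contain points whose isotropy is exactly $K$.

\subsection{An obstruction to the twist}\label{sec:ex2}

Let $M$ be the unit sphere in $\C\times\R^2$. Let $G$ be generated by the sign
changes $\kappa_1,\kappa_2$ of the two real coordinates and by
$$
\sigma(z,x_1,x_2)=(e^{\pi i/3}z,x_2,x_1).
$$
Take $K=\langle\kappa_1\rangle$, $g=\sigma^3$ and
$H=\langle\kappa_1,\kappa_2\rangle$. Then $K'=\langle\kappa_2\rangle$ and
$N=H\times\langle\sigma^2\rangle$, so this is a minimal homoclinic triple
satisfying [HTL]. The set $\Fix(K)$ is a $2$-sphere with equator $\Fix(H)$. Its
points have isotropy $K$ except on the equator and at the poles, so [HTG]
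holds.

An \rht\ $\gamma$ with this triple would cross one open hemisphere, from a
point $z$ of the equator to $-z$. Then $\sigma^2\gamma$ would cross the same
hemisphere from $e^{2\pi i/3}z$ to $-e^{2\pi i/3}z$. The two pairs of endpoints
alternate around the equator, so these distinct trajectories would meet. Thus
no equivariant field has such an \rht.

%%%%%%%%%%%%%
\section{The geometry near a group orbit}\label{sec:geom}

Let $(K,g,H)$ be a homoclinic triple and let $x$ have isotropy $H$. A compact
Lie group is not conjugate to a proper subgroup of itself. Since $g\notin N$,
it follows that $K'\not\subset K$ and that $K$ is not conjugate to $H$.

By the slice theorem \cite{Bre}, an invariant neighbourhood of $G\cdot x$, the
\emph{tube}, has the form $G\times_HS$ for an orthogonal representation $S$ of
$H$. We regard the slice $S$ as a submanifold of $M$ with origin $x$, and write
$S^K$ for its $K$-fixed subspace. Put $r(a\cdot s)=|s|$ for $a\in G$ and
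$s\in S$, and $r=\infty$ outside the tube. We need three standard facts, of
which the first two are immediate for finite $G$.

\begin{description}
\item[(a)] Along $S$, an equivariant field $v$ is the sum of a field tangent to
the group orbits and an $H$-equivariant field $v_S$ on $S$ that depends
continuously on $v$. Inside the tube, the trajectories of $v$ and $v_S$ through
a point of $S$ have the same image in $M/G$ \cite{Kru}.

\item[(b)] The sets $N^0\cdot S^K$ and $N^0g\cdot S^{K'}$ are open and closed
in the part of $\Fix(K)$ inside the tube. Indeed, they are the preimages of
$N^0$-orbits in the $K$-fixed set of $G/H$. These orbits are open because, by
averaging over $K$, every $K$-fixed tangent vector to $G/H$ is generated by a
$K$-fixed element of the Lie algebra of $G$.

\item[(c)] The set $M_K$ of points with isotropy exactly $K$ is open in
$\Fix(K)$. It is a principal $N/K$-bundle over the manifold
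$B=M_K/N\subset M/G$ \cite{Bre}.
\end{description}

Call $(u,w)\in S\times S$ a \emph{linked pair} if $u$ has isotropy $K$, $w$ has
isotropy $K'$, and $u$ and $g\cdot w$ lie in the same component of $M_K$.
Multiplying $u$ or $w$ by a positive number does not affect this.
Condition [HTG] supplies a linked pair: apply (b) near the two ends of the
path, and note that $N^0$ preserves each component of $M_K$. We write $d$ for
the dimension of $B$ at the image of the path or pair under discussion. For
finite $G$ this is the local dimension of $\Fix(K)$.

%%%%%%%%%%%%%
\section{Construction of robust {\sc rht}s}\label{sec:const}

\begin{theorem}\label{thm:main}
Let a compact Lie group $G$ act smoothly on $M$. Let $(K,g,H)$ be a homoclinic
triple satisfying {\rm[HTG]}, with $K'$ normal in $H$. Then there are
$\nu\in N$, $h\in H$ and a subgroup $H_1$ of $H$ containing $K$ and $K'$, such
that every field in a non-empty open set of equivariant vector fields has an
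\rht\ with triple $(K,\nu gh,H_1)$. Moreover,
\begin{itemize}
\item[(i)] if $(K,g,H)$ is minimal, then $H_1=H$ and one can take $h=1$;
\item[(ii)] if $d\ne2$, one can take $\nu=1$.
\end{itemize}
\end{theorem}

We first draw one connection, then make it end at a sink, and finally choose
the base point. The first two steps use the notation of
Section~\ref{sec:geom}.

\begin{lemma}\label{lem:arc}
Let $S=U\oplus V$ be an $H$-invariant splitting, and let $L$ be the linear map
equal to $I$ on $U$ and $-I$ on $V$. Let $(u,w)\in U\times V$ be a linked pair
of unit vectors. Then some equivariant field $v$ equals $L$ on the ball
$|s|\le\frac12$ in $S$ and has a trajectory $c$ with
$$
c(t)=e^tu\quad(t\le0),\qquad c(t)=\nu g\cdot(e^{1-t}w)\quad(t\ge1),
$$
where $\nu\in N$. If $d\neq2$, one can take $\nu=1$.
\end{lemma}

\begin{proof}
Take a path from $u$ to $g\cdot w$ in $M_K$, push it radially out of
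$\{r<1\}$, and project it to the manifold with boundary $B\cap\{r\ge1\}$. Its
ends are distinct boundary points, since $H\cdot u\subset U$ and $w\notin U$.
They can therefore be joined by a smooth embedded arc that is radial near its
ends and otherwise lies in the interior. If $d\ne2$ the arc can be chosen
homotopic to the path: for $d\ge3$ by general position, and for $d=1$ because
the component is an interval. Prolong the arc by the two inward rays and lift
it to $M_K$. A bundle over an interval is trivial, so there is a smooth lift
$c$ of the stated form, with $\nu=1$ if the arc is homotopic to the path.

Now $Y=G\cdot c(\R)\cong G/K\times\R$ is a closed submanifold of
$M\setminus G\cdot x$. Where $r<1$, its invariant field $\partial_t$ agrees
with the field $\hat L(a\cdot s)=a\cdot Ls$. Extend $\partial_t$ to any field
$Z$ on $M\setminus G\cdot x$. Choose a smooth function $\beta$ supported in
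$\{r<1\}$ and equal to $1$ on $\{r\le\frac12\}$. The average of
$\beta\hat L+(1-\beta)Z$ over $G$ is the required field.
\end{proof}

\begin{proposition}\label{prop:sink}
Suppose that $K'$ is normal in $H$ and that $(u,w)$ is a linked pair with
$u\perp S^{K'}$. Then every field in a non-empty open set of equivariant vector
fields has an \rht\ with triple $(K,\nu g,H)$, where $\nu$ is as in
Lemma~\ref{lem:arc}.
\end{proposition}

\begin{proof}
By normality, $V=S^{K'}$ and $U=V^\perp$ are $H$-invariant. Scale $u$ and $w$
to unit length, take $v$ from the lemma, and let $\tilde v$ be an equivariant
field close to $v$. Then $\tilde v_S$ has a unique zero $\tilde x$ near $0$. It
is hyperbolic, and by uniqueness it has isotropy $H$.

The subspace $V$ is invariant under $\tilde v_S$, which is close to $-I$ on the
ball $D=\{s\in V:|s|<\frac12\}$. So $\tilde x$ attracts all of $D$. By (a) and
(b), the set $O=N^0\nu g\cdot D$ is open in $\Fix(K)$, and every
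$\tilde v$-trajectory that enters it converges to $N^0\nu g\cdot\tilde x$.

The point $u/4$ lies on the unstable manifold of $0$ for $v_S$ in $S^K$, and
its $v$-trajectory enters $O$. Compact parts of unstable manifolds depend
continuously on the field \cite[Chapter~2]{PdM}. Hence the unstable manifold of
$\tilde x$ in $S^K$ contains a point close to $u/4$. This point has isotropy
$K$ by (c), and its $\tilde v$-trajectory still enters $O$. By (a) and (b) the
trajectory tends to $N^0\cdot\tilde x$ in backward time. A translate of it by
an element of $N^0$ is an \rht\ with base point $\tilde x$ and the stated
triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(s,s')$ be a linked pair at $x$ given by [HTG], and let $P$ be the
orthogonal projection of $S$ onto $S^{K'}$. Put
$$
y=Ps,\qquad u=s-Ps.
$$
Since $P$ commutes with $H$, the point $y+\tau u$ has the same isotropy $K$ as
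$s$ for every $\tau>0$. The isotropy $H_1$ of $y$ contains both $K$ and $K'$.
As a slice at $y$, take a small ball about $y$ in the normal space to
$H\cdot y$ in $S$. Because $H\cdot y\subset S^{K'}$ and $u\perp S^{K'}$, this
slice contains $y+\tau u$ for small $\tau$.

The set $\Omega$ of points of $S$ with isotropy $K'$ contains $s'$, so it is
the principal stratum for the action of $H/K'$ on $S^{K'}$. By the principal
orbit theorem \cite[Theorem IV.3.1]{Bre}, $\Omega$ is dense in $S^{K'}$ and
$\Omega/H$ is connected. Thus the slice at $y$ contains a point $y+w\in\Omega$,
and some $h\in H$ carries this point into the component of $\Omega$ containing
$s'$. The points
$$
y+\tau u,\qquad s,\qquad g\cdot s',\qquad gh\cdot(y+w)
$$
then lie in one component of $M_K$. So $(\tau u,w)$ is a linked pair at $y$ for
the homoclinic triple $(K,gh,H_1)$, and Proposition~\ref{prop:sink} applies.
This proves the theorem and (ii). For a minimal triple $H_1=H$, so $h$ fixes
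the base point and can be omitted from the twist.
\end{proof}

\begin{remark}
Scaling $s$ puts the base point as close to $x$ as we wish. In
\S\ref{sec:ex1} the construction moves it a short way along the $x_2$-axis, and
$H_1=\langle\kappa_1,\kappa_3\rangle$.
\end{remark}

\subsection{Two applications}

Ashwin and Montaldi apply their theorem to a $16$-dimensional representation of
$SO(3)$ and to regular representations of finite groups
\cite[Theorems 4.5 and 4.6]{AM}. Neither conclusion needs adjustment. In the
first case the triple is minimal and $d=7$, so Theorem~\ref{thm:main} applies
with $H_1=H$ and $\nu=h=1$. The second case is contained in the following
result.

\begin{corollary}
Let $G$ be finite, and let $(K,g,H)$ be a homoclinic triple with $K'$ normal in
$H$. On the complex regular representation $M$ of $G$, every field in a
non-empty open set of equivariant vector fields has an \rht\ with triple
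$(K,g,H)$.
\end{corollary}

\begin{proof}
Regard $M$ as the space of functions on $G$. The indicator function $1_A$ of a
subgroup $A$ has isotropy $A$. Take $x=1_H$, with a small ball about $x$ as the
slice, and put
$$
w=1_{K'},\qquad u=1_K-P1_K=1_K-\tfrac1m1_{K'K},
$$
where $m=|K':K\cap K'|>1$. The function $u$ is orthogonal to $\Fix(K')$. It is
$K$-invariant and positive exactly on $K$, so it has isotropy $K$. The set
$M_K$ is the complement of finitely many proper complex subspaces of $\Fix(K)$,
so it is connected and $(u,w)$ is linked. Since $d=2|G:K|>2$,
Proposition~\ref{prop:sink} applies with $\nu=1$.
\end{proof}

%%%%%%%%%%%%%
\section{A necessary and sufficient condition}\label{sec:sharp}

We now decide when the base point can keep the isotropy $H$. The connection
need no longer end at a sink, so transversality enters here. No normality is
assumed unless stated. Let $(K,g,H)$ be a homoclinic triple, let $x$ have
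isotropy $H$, and consider the condition
\begin{description}
\item[HTS] there is an $H$-invariant splitting $S=U\oplus V$ such that
$U\times V$ contains a linked pair and
\begin{equation}\label{eq:dim}
\dim U^K-\dim U^{K'}>\dim N_H(K)/K.
\end{equation}
\end{description}

To interpret the inequality, suppose that $x$ is a hyperbolic zero of $v_S$,
with unstable subspace $U$ and stable subspace $V$. The local unstable and
stable manifolds are graphs of $H$-equivariant maps over $U$ and $V$. The
points of isotropy $K$ in the former project to a submanifold $W^u$ of $B$. The
points of isotropy $K'$ in the latter, translated by $g$, project to a
submanifold $W^s$. When these are non-empty,
$$
\dim W^u=\dim U^K-\dim N_H(K)/K,\qquad \operatorname{codim}W^s=\dim U^{K'}.
$$
So \eqref{eq:dim} says that $\dim W^u+\dim W^s\ge d+1$. Call an \rht\
\emph{transverse} if its base point is hyperbolic in this sense, and $W^u$ and
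$W^s$, continued by the flow, meet transversally along its image in $B$.

\begin{theorem}\label{thm:sharp}
With this notation the following hold.
\begin{itemize}
\item[(i)] If {\rm[HTS]} holds, then every field in a non-empty open set of
equivariant vector fields has a transverse \rht\ with triple $(K,\nu g,H)$,
based near $x$. Here $\nu\in N$, and $\nu=1$ if $d\ne2$.
\item[(ii)] If some equivariant field has a transverse \rht\ with triple
$(K,g,H)$ based at $x$, then {\rm[HTS]} holds.
\item[(iii)] If {\rm[HTL]} and {\rm[HTG]} hold at $x$, then the linked pair in
{\rm[HTS]} exists as soon as $U$ contains a vector with isotropy $K$ and $V$
contains one with isotropy $K'$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $v$ and $c$ from Lemma~\ref{lem:arc}. In $B\cap\{r>1\}$ choose a small
flow box with coordinates $(z,t)\in\R^{d-1}\times[0,1]$, in which the induced
field is $\partial_t$ and the image of $c$ is $z=0$. The tangent spaces of
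$W^u$ at the entrance and of $W^s$ at the exit determine subspaces $E$ and $F$
of $\R^{d-1}$. By \eqref{eq:dim}, $\dim E+\dim F\ge d-1$, so
$e^AE+F=\R^{d-1}$ for some skew-symmetric matrix $A$.

Add the field $\beta(z,t)\,Az\cdot\partial_z$, where $\beta$ is supported in
the box and $\int\beta(0,t)\,dt=1$. To do so on $M$, lift it horizontally to
$G\cdot M_K$, extend it with compact support in $\{r>1\}$, and average. The
curve $c$ remains a trajectory, and the linearized passage through the box
becomes $e^A$. Thus $c$ is now transverse. Compact parts of $W^u$ and $W^s$
depend $C^1$-continuously on the field \cite[Chapter~2]{PdM}, so the transverse
intersection persists. The resulting trajectory has the stated triple, by (b),
as in Proposition~\ref{prop:sink}.

(ii) Let $U$ and $V$ be the unstable and stable subspaces. The manifolds $W^u$
and $W^s$ are transverse and share a trajectory, which gives \eqref{eq:dim}. By
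(a) and (b), the \rht\ meets $N^0\cdot p$ and $N^0g\cdot q$ for some points $p$
and $q$ of the local unstable and stable manifolds. Hence $(p,q)$ is linked.
Since these manifolds are equivariant graphs, isotropy is constant on the
segment from $p$ to its component in $U$, and on the segment from $q$ to its
component in $V$. These two components therefore form a linked pair.

(iii) Let $(s,s')$ be a linked pair, and apply the principal orbit theorem to
$H/K$ on $S^K$ and to $H/K'$ on $S^{K'}$. The given vectors have $H$-translates
that are joined to $s$ and $s'$ by paths of constant isotropy. These translates
still lie in $U$ and $V$.
\end{proof}

\begin{remark}
For compact $M$, Field's equivariant Kupka--Smale theorem \cite{Fie} gives a
dense set of equivariant fields whose relative equilibria are normally
hyperbolic, with invariant manifolds that meet transversally within each $M_K$.
So if an open set of fields has \rht s with triple $(K,g,H)$, then [HTS] holds
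at some point with isotropy $H$. In \S\ref{sec:ex1} the condition fails because
the $x_2$-axis is an isotypic component of $S$ that would have to lie in both
$U$ and $V$.
\end{remark}

%%%%%%%%%%%%%
\section{Discussion}\label{sec:disc}

The hypotheses of Ashwin and Montaldi always yield a robust \rht\ with isotropy
$K$, and it can be chosen to be a saddle--sink connection. Dimension counts
become relevant only when one also prescribes the isotropy of the base point of
a non-minimal triple. Theorem~\ref{thm:sharp} then answers their request in
\cite[\S5]{AM} for a necessary and sufficient replacement for [HTL], up to the
factor $\nu$ when $d=2$.

We have not determined which factors $\nu$ occur in that dimension. As
\S\ref{sec:ex2} shows, this depends on which homotopy classes of paths in the
surface $B$ contain embedded arcs. Nor have we considered whether the
trajectories constructed here can be made attracting.

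\begin{thebibliography}{99}

\bibitem{AM} P.~Ashwin and J.~Montaldi, Group theoretic conditions for
existence of robust relative homoclinic trajectories, \emph{Math. Proc.
Cambridge Philos. Soc.} \textbf{133} (2002), 125--141. Statements and numbering
are taken from arXiv:math/0201288.

\bibitem{Bre} G.~E.~Bredon, \emph{Introduction to Compact Transformation
Groups}, Academic Press, 1972.

\bibitem{CLP} P.~Chossat, A.~Lohse and O.~Podvigina, Pseudo-simple heteroclinic
cycles in $\R^4$, arXiv:1702.08731.

\bibitem{Fie} M.~J.~Field, Equivariant dynamical systems, \emph{Trans. Amer.
Math. Soc.} \textbf{259} (1980), 185--205.

\bibitem{GH} J.~Guckenheimer and P.~Holmes, Structurally stable heteroclinic
cycles, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{103} (1988),
189--192.

\bibitem{Kru} M.~Krupa, Bifurcations of relative equilibria, \emph{SIAM J.
Math. Anal.} \textbf{21} (1990), 1453--1486.

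\bibitem{KM} M.~Krupa and I.~Melbourne, Asymptotic stability of heteroclinic
cycles in systems with symmetry, \emph{Ergodic Theory Dynam. Systems}
\textbf{15} (1995), 121--147.

\bibitem{MCG} I.~Melbourne, P.~Chossat and M.~Golubitsky, Heteroclinic cycles
involving periodic solutions in mode interactions with $O(2)$ symmetry,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{113} (1989), 315--345.

\bibitem{PdM} J.~Palis and W.~de~Melo, \emph{Geometric Theory of Dynamical
Systems}, Springer, 1982.

\bibitem{PC} O.~Podvigina and P.~Chossat, Simple heteroclinic cycles in $\R^4$,
arXiv:1310.0298.

\bibitem{Sot} N.~Sottocornola, Robust homoclinic cycles in $\R^4$,
\emph{Nonlinearity} \textbf{16} (2003), 1--24.

\end{thebibliography}

\end{document}
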